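\documentclass[12pt]{amsart}
\usepackage[a4paper,scale=.78,centering]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Convergence of regenerative local times]{A necessary and sufficient condition for the convergence of regenerative local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\X$ be regenerative at a regular state $x$, with local time $L$, and let $\X^n$ be discrete-time regenerative processes whose finite-dimensional distributions converge to those of $\X$. We prove that the scaled number of visits of $\X^n$ to $x$ converges to $L$, jointly with the processes, if and only if its expectation converges. This is in turn decided by a single numerical sequence. We also determine the limits that can arise when the condition fails, and give an error bound whose exponent is optimal for stable zero sets. These results strengthen the invariance principle of Mijatovi\'c and Uribe Bravo, and we apply them to the three problems left open there.
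\end{abstract}
\maketitle

\section{Introduction}

Local time is the continuous counterpart of the number of visits that a chain pays to a state. It does not depend continuously on the path, so an invariance principle for a sequence of chains need not carry over to their visits. It does carry over for lattice random walks attracted to a stable law of index greater than one \cite{Bor,Per} and for reflected random walks \cite{CD}. General sufficient conditions are also known. For additive functionals of Markov chains, one can assume that their expectations converge uniformly in the starting point and that the chains admit a Markovian coupling with the limit; see \cite[Thm.~3.1]{Kul}. For regenerative processes, the limit theorems of \cite{LS,Yan} start from the convergence of the excursions.

The closest result to ours is Theorem 1 of Mijatovi\'c and Uribe Bravo \cite{MUB}. It concerns a regular and instantaneous state, and assumes that the processes converge in probability in Skorohod space. If, on the same probability space, both endpoints of the excursion straddling each fixed time converge in probability, then so do the scaled local times. The hypothesis on the endpoints can be hard to check. In \cite{MUB} this is done either pathwise or through local limit theorems, bridges and time reversal. The later application to critical branching processes with immigration \cite{MPU} required a new Yaglom limit. Here we replace that hypothesis by a condition on the law of the return time which is both necessary and sufficient.

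Some condition is needed, even for the scaling limit of a single recurrent chain. Let $(S,S')$ be simple random walk on $\mathbb Z^2$ and put $Y_k=S_k+\pi^{-1}\arctan S'_k$. This is a recurrent real-valued Markov chain whose diffusive limit is a Brownian motion. Yet $Y$ vanishes only when the planar walk does, so it visits zero about $\log n$ times in $n$ steps, instead of $\sqrt n$.

\subsection{Statement of the main results}

Let $E$ be a Polish space with a metric $\rho\le1$. Let $\X$ be a c\`adl\`ag process in $E$ that starts at $x$ and is regenerative there: at any stopping time at which it equals $x$, it starts afresh, independently of the past. Write $\Z$ for the closure of $\{t:\X_t=x\}$ and set
\[
g_t=\max(\Z\cap[0,t]),\qquad d_t=\inf(\Z\cap(t,\infty))\in[t,\infty].
\]
We assume only that $x$ is \emph{regular}, meaning that $d_0=0$ almost surely. Then $\X$ has a continuous local time $L$ at $x$, unique up to a constant factor. Its inverse $\tau$ is a strictly increasing subordinator, possibly killed (sent to $\infty$), whose closed range is $\Z$; see \cite[Ch.~22]{Kal}. We write its Laplace exponent as
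\[
\Phi(\lambda)=\mathsf b\lambda+\int_{(0,\infty]}(1-e^{-\lambda y})\,\mu(dy).
\]
Thus $\E\int e^{-\lambda t}\,dL_t=1/\Phi(\lambda)$, and $\Phi$ is unbounded.

For each $n$, let $\X^n$ be a process indexed by $\{0,1/n,2/n,\dots\}$ that starts and regenerates at $x$, extended to $[0,\infty)$ as a right-continuous step function. Put
\[
\Z^n=\{k/n:\X^n_{k/n}=x\},\qquad L^n_t=\#(\Z^n\cap[0,t]),
\]
and define $g^n_t,d^n_t$ from $\Z^n$ as above. Let $\mu_n$ be the law on $(0,\infty]$ of the first return time to $x$. Our criterion and scaling constants are expressed through the Green function:
\[
G_n(\lambda)=\sum_{k\ge0}e^{-\lambda k/n}\,\p(\X^n_{k/n}=x)=\Big(\int(1-e^{-\lambda y})\,\mu_n(dy)\Big)^{-1},\qquad a_n=\Phi(1)G_n(1).
\]

We write $\X^n\xrightarrow{fd}\X$ if the finite-dimensional distributions converge at all times in a set $D$ with Lebesgue-null complement. Throughout, $D_0$ is a countable dense subset of $D$, and $T$ is a standard exponential variable independent of everything else. A coupling of the processes is called \emph{convergent} if $\E\rho(\X^n_T,\X_T)\to0$. Convergence in probability in Skorohod space is a special case. Convergent couplings exist whenever $\X^n\xrightarrow{fd}\X$, by Lemma~\ref{lem:coupling} in the Appendix.

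\begin{theorem}\label{thm:main}
Suppose that $\X^n\xrightarrow{fd}\X$. Then
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{G_n(2)}{G_n(1)}\ge\frac{\Phi(1)}{\Phi(2)},
\end{equation}
and the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $G_n(2)/G_n(1)\to\Phi(1)/\Phi(2)$.
\item[(ii)] There are constants $c_n>0$ such that $\E L^n_t/c_n\to\E L_t$ for every $t>0$.
\item[(iii)] There are constants $c_n>0$ such that $L^n_t/c_n\to L_t$ in law for every $t>0$.
\item[(iv)] $\liminf_n\p(\Z^n\cap(s,t)\ne\emptyset)\ge\p(\Z\cap(s,t)\neq\emptyset)$ whenever $0<s<t$.
\item[(v)] In every convergent coupling, $g^n_t\to g_t$ and $d^n_t\to d_t$ in probability for every $t>0$.
\item[(vi)] In every convergent coupling, $\E\sup_{s\le t}|L^n_s/a_n-L_s|^p\to0$ for all $t>0$ and $p\ge1$.
\end{enumerate}
When they hold, $G_n(\lambda)/a_n\to1/\Phi(\lambda)$ for all $\lambda>0$, the constants in (ii) and (iii) satisfy $c_n\sim a_n$, and $a_n\mu_n((l,\infty])\to\mu((l,\infty])$ for every $l>0$ that is not an atom of $\mu$.
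\end{theorem}

In particular, if $\X^n\to\X$ weakly in Skorohod space, then (i) is necessary and sufficient for the joint weak convergence $(\X^n,L^n/a_n)\to(\X,L)$. We will see that the two ratios in (i) equal $\E e^{-g^n_T}$ and $\E e^{-g_T}$. Hence the hypotheses of \cite[Thm.~1]{MUB} imply (i), and the last assertion above recovers the scaling constants used there (an infinite excursion counts as a long one).

The link between Laplace exponents and convergence in law of regenerative sets is classical \cite{FFM}. That link ignores the underlying processes and involves every $\lambda$. What is new in Theorem~\ref{thm:main} is that one number suffices, and that it forces convergence to the local time \emph{of the limiting path}.

Our second result describes what can happen when no condition is imposed. Recall that a Bernstein function is the Laplace exponent of a possibly killed subordinator, and that a completely monotone function is the Laplace transform of a positive measure on $[0,\infty)$.

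\begin{theorem}\label{thm:limits}
Put $\Psi_n=G_n(1)/G_n$.
\begin{enumerate}
\item[(a)] Suppose that $\X^n\xrightarrow{fd}\X$. Every subsequence of $(\Psi_n)$ has a further subsequence converging pointwise on $(0,\infty)$. Every limit $\Psi$ is a Bernstein function such that $\Psi(1)=1$ and $\Psi/\Phi$ is completely monotone. If $\Psi$ is unbounded then, along the same subsequence, $L^n/G_n(1)$ converges weakly to the inverse of a subordinator with exponent $\Psi$.
\item[(b)] Suppose that $x$ is not isolated in $E$. For every Bernstein function $\Psi$ such that $\Psi(1)=1$ and $\Psi/\Phi$ is completely monotone, there are discrete-time regenerative processes $\X^n$ that converge to $\X$ in probability in Skorohod space and satisfy $\Psi_n\to\Psi$.
\end{enumerate}
\end{theorem}

An instantaneous state is never isolated. For approximations of Brownian motion, for example, the visit counts can converge to an inverse stable subordinator of any index in $(0,1/2]$, and of no other index. The condition on $\Psi/\Phi$ is the one found by Bertoin \cite{Ber97} for embedding one regenerative set in another. Since a completely monotone function is constant or strictly decreasing, the numbers $1$ and $2$ in (i) may be replaced by any two distinct positive numbers.

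The passage from excursion endpoints to local times rests on the following inequality. It requires no convergence and no common filtration.

\begin{theorem}\label{thm:rate}
Normalize $L$ so that $\Phi(1)=1$. For any coupling of $\X^n$ and $\X$, put $\delta_n=\E|g^n_T-g_T|$. Then
\begin{equation}\label{eq:rate}
\E\sup_{s\le T}\Big|\frac{L^n_s}{a_n}-L_s\Big|\le\inf_{\lambda\ge1}\bigg\{\frac{3\lambda^2\delta_n}{\Phi(\lambda)}+\frac5{\sqrt{\Phi(\lambda)}}\bigg\}.
\end{equation}
If $\Phi(\lambda)=\lambda^\alpha$ with $\alpha\in(0,1)$, the right-hand side is at most $8\delta_n^{\alpha/(4-\alpha)}$, and this exponent is optimal. More precisely, there is $c_\alpha>0$ such that every sequence satisfying the conditions of Theorem~\ref{thm:main} admits couplings with $\X$ in which $\delta_n\to0$ and the left-hand side is at least $c_\alpha\delta_n^{\alpha/(4-\alpha)}$ for all large $n$.
\end{theorem}

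For Brownian motion, the optimal exponent is therefore $1/7$.

\subsection{Applications of the main results}

The last section of the arXiv version of \cite{MUB} raises three problems. They concern sequences of random walks, sequences of Galton--Watson processes with immigration, and non-homogeneous random walks in $\mathbb R^d$. We start with a general result that covers the third.

Let $Y$ be a time-homogeneous Markov chain with a distinguished state $o$, and let $H=\min\{k\ge0:Y_k=o\}$. Let $\chi$ be a measurable map from its state space into a closed cone $E\subset\mathbb R^m$, vanishing exactly at $o$. Put $\X^n_t=\chi(Y_{\fl{nt}})/b_n$, where $(b_n)$ is regularly varying with positive index. Let $(\X,\p_z)$ be a c\`adl\`ag strong Markov process on $E$ for which $0$ is regular.

\begin{theorem}\label{thm:markov}
Assume the following.
\begin{enumerate}
\item[(a)] If $\chi(y_n)/b_n\to z$ along a subsequence, then along it $\X^n\xrightarrow{fd}\X$, where $Y$ starts at $y_n$ and $\X$ at $z$.
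\item[(b)] The hitting time of $0$ by $\X$ under $\p_z$ tends to $0$ in law as $z\to0$.
\item[(c)] For every $r$ there is $k$ such that $\inf\{\p_y(H\le k):|\chi(y)|\le r\}>0$.
\end{enumerate}
Then the conditions of Theorem~\ref{thm:main} hold for the chain started at $o$. Moreover, $\Phi(\lambda)=\Phi(1)\lambda^\alpha$ for some $\alpha\in(0,1]$, and $(a_n)$ is regularly varying of index $\alpha$.
\end{theorem}

Condition (c) holds for any irreducible chain for which the sets $\{|\chi|\le r\}$ are finite. The planar example above satisfies (a) and (b), so (c) cannot be dropped. The lattice walks of \cite[Thm.~3]{MUB} and the branching processes of \cite[Thm.~1]{MPU} satisfy all three conditions. For the non-homogeneous walks of \cite{GMW1,GMW2} we obtain the following.

\begin{corollary}
Let $Y$ be a Markov chain on a Borel subset of $\mathbb R^d$, started at $0$. Suppose that $\Delta=Y_1-Y_0$ satisfies $\E_y\Delta=0$, $\sup_y\E_y|\Delta|^4<\infty$, $\inf_y\E_y|\Delta|^2>0$ and
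\[
\E_y|\Delta|^2\to V,\qquad\E_y\langle y/|y|,\Delta\rangle^2\to U\qquad\text{as }|y|\to\infty,
\]
where $V<2U$. Suppose that (c) holds with $o=0$ and $\chi(y)=|y|^2$. Then $(|Y_{\fl{n\cdot}}|^2/(Un),\,L^n/a_n)$ converges weakly to a squared Bessel process of dimension $V/U$ together with its local time at zero. The sequence $(a_n)$ is regularly varying of index $1-V/(2U)$.
\end{corollary}

Next, let $X$ be a real L\'evy process for which $0$ is regular and instantaneous, and write $\E e^{i\theta X_1}=e^{-\psi(\theta)}$. The resolvent of $X$ then has bounded continuous densities $u^\lambda$. We take $L$ to be the occupation density at $0$, so that $\Phi(\lambda)=1/u^\lambda(0)$; see \cite[Ch.~II and V]{Ber96}. Let $X^n$ be a random walk on $h_n\mathbb Z$, started at $0$, with time step $1/n$ and with $\varphi_n(\theta)=\E\exp(i\theta X^n_{1/n})$. Write $H^n_y$ and $H_y$ for the first times $t\ge0$ at which $X^n$ and $X$ equal $y$.

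\begin{theorem}\label{thm:walks}
Suppose that $X^n_1\to X_1$ in law. The following are equivalent.
\begin{enumerate}
\item[(a)] $H^n_{y_n}\to H_y$ in law on $[0,\infty]$ whenever $y_n\in h_n\mathbb Z$ and $y_n\to y\in\mathbb R$.
\item[(b)] $(X^n,L^n/(nh_n))\to(X,L)$ weakly.
\item[(c)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\int_{K<|\theta|\le\pi/h_n}\operatorname{Re}\frac{1}{n(1-e^{-1/n}\varphi_n(\theta))}\,d\theta=0$.
\end{enumerate}
\end{theorem}

Finally, let $Y^n$ be Galton--Watson processes with immigration, started at $0$, with offspring and immigration generating functions $f_n$ and $i_n$. We place ourselves in the usual scaling regime. Namely, $b_n\to\infty$ and $Y^n_{\fl{n\cdot}}/b_n\xrightarrow{fd}Z$, where $Z$ is a conservative continuous-state branching process with immigration, with branching mechanism $B$ and immigration mechanism $F$, and locally uniformly
\[
B_n(q):=nb_n\big[f_n(1-q/b_n)-1+q/b_n\big]\to B(q),\qquad F_n(q):=-n\log i_n(1-q/b_n)\to F(q).
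\]
Suppose that $0$ is regular and instantaneous for $Z$. By \cite[Thm.~1 and \S4]{FUB}, $F$ is then unbounded, the equation $v'=-B(v)$ has a solution on $(0,\infty)$ with $v_{0+}=\infty$, and $L$ can be normalized so that
\[
\E L_t=\int_0^tu(s)\,ds,\qquad\text{where }u(t)=\exp\int_t^1F(v_s)\,ds.
\]
The discrete counterpart of $u$ is $u_n(k)=\p(Y^n_k=0)=\prod_{0\le j<k}i_n(f_n^{\circ j}(0))$. The only obstruction to convergence turns out to be an accumulation of zeros near time $0$.

\begin{theorem}\label{thm:gwi}
In this setting, the conditions of Theorem~\ref{thm:main} hold if and only if
\begin{equation}\label{eq:gwi}
\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\sum_{k\le\eps n}u_n(k)}{\sum_{k\le n}u_n(k)}=0.
\end{equation}
In that case $a_n\sim nu_n(n)$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:markov} deduces Theorem~\ref{thm:markov} and its corollary from Theorem~\ref{thm:main}. Section~\ref{sec:proof}, which is independent of Section~\ref{sec:markov}, proves Theorems~\ref{thm:main}, \ref{thm:limits} and~\ref{thm:rate}. Theorems~\ref{thm:walks} and~\ref{thm:gwi} are proved in Section~\ref{sec:arrays}.

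\section{Convergence of local times of Markov chains}\label{sec:markov}

\subsection{Chains with a scaling limit}

For Markov chains, it is enough that a close approach to $x$ be quickly followed by a visit.

\begin{proposition}\label{prop:hit}
Suppose that $\X^n\xrightarrow{fd}\X$ and that $\X^n_{k/n}=\chi_n(Y^n_k)$, where $Y^n$ is a Markov chain and $\chi_n^{-1}(x)$ is a single state, with hitting time $H^n$. If for every $\delta>0$
\begin{equation}\label{eq:hit}
\lim_{\eps\to0}\limsup_{n\to\infty}\ \sup\{\p_y(H^n>\delta n):\rho(\chi_n(y),x)<\eps\}=0,
\end{equation}
then the conditions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Fix $0<s<t$ and $\delta,\eps>0$, and put $I=(s+\delta,t-\delta)$. If $\Z$ meets $I$ then, by right-continuity, $\rho(\X_q,x)<\eps$ for some $q\in D_0\cap I$. The latter event is open in $E^{D_0}$. Let $\sigma_n$ be the first integer $k>ns$ with $\rho(\X^n_{k/n},x)<\eps$. The portmanteau theorem gives
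\[
\liminf_n\p(\sigma_n<n(t-\delta))\ge\p(\Z\cap I\ne\emptyset).
\]
Apply the strong Markov property at $\sigma_n$ and let $\eps\to0$. By \eqref{eq:hit}, we get $\liminf_n\p(\Z^n\cap(s,t)\neq\emptyset)\ge\p(\Z\cap I\ne\emptyset)$. Letting $\delta\to0$ gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
We verify \eqref{eq:hit} by comparing the probabilities of hitting $o$ at two scales. Let $\beta>0$ be the index of $(b_n)$ and fix an integer $N\ge4$.

\begin{description}
\item[Repeated visits to a smaller scale]
By regularity, there is $\gamma\in(0,1/4)$ such that, with $\p_0$-probability greater than $1-1/(2N)$, $\X$ has $N$ zeros in $[0,1/4)$ that are more than $2\gamma$ apart. By (b) and the strong Markov property, there is $\eps>0$ such that, for $|z|\le\eps$, it has $N$ such zeros in $[0,1/2)$ with $\p_z$-probability greater than $1-1/N$. Put
\[
C_n=\{y:|\chi(y)|\le\eps b_n\},\qquad n'=\fl{\gamma n}.
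\]
Let $\sigma_1$ be the first time that $Y$ is in $C_{n'}$, and let $\sigma_{i+1}$ be the first such time strictly after $\sigma_i+n'$. We claim that, for some $n_0\ge1/\gamma$,
\begin{equation}\label{eq:trials}
\p_y(\sigma_N\le n/2)\ge1-1/N\qquad\text{for all }n\ge n_0\text{ and }y\in C_n.
\end{equation}
Otherwise \eqref{eq:trials} fails along a subsequence of points $y_n$ for which $\chi(y_n)/b_n\to z$ with $|z|\le\eps$. Consider the event that a path has norm less than $\eps\gamma^\beta/2$ at $N$ times of $D_0\cap[0,1/2)$ that are more than $2\gamma$ apart. It is open in $E^{D_0}$, and its $\p_z$-probability exceeds $1-1/N$ by right-continuity. Since $b_{n'}/b_n\to\gamma^\beta$, its occurrence for $\X^n$ implies $\sigma_N\le n/2$ when $n$ is large. This contradicts (a), by the portmanteau theorem.

\item[Positivity]
Let $p_n=\inf_{y\in C_n}\p_y(H\le n)$. By \eqref{eq:trials}, the chain moves from $C_n$ to $C_{n'}$ within $n/2$ steps with probability at least $3/4$. Repeat this until the index falls below $n_0$, which takes at most $n/(2-2\gamma)\le2n/3$ steps in all. As $\chi$ is bounded on $\bigcup_{1\le j<n_0}C_j$, condition (c) shows that $p_n>0$ for all $n$ at least some $n_1\ge n_0$.

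\item[The recursion]
Let $n\geq n_0$, $y\in C_n$ and $P=\p_y(H\le n)$. The events $\{\sigma_i\le n/2,\ \sigma_i\le H\le\sigma_i+n'\}$, $1\le i\le N$, are disjoint subsets of $\{H\le n\}$. By the strong Markov property and \eqref{eq:trials}, each has probability at least
\[
p_{n'}\,\p_y(\sigma_i\le n/2,\ H\ge\sigma_i)\ge p_{n'}(1-1/N-P).
\]
Hence $P(1+Np_{n'})\ge(N-1)p_{n'}$. Taking the infimum over $y$ gives
\[
\frac1{p_n}\le\frac N{N-1}+\frac1{N-1}\cdot\frac1{p_{n'}}\qquad\text{whenever }n'\ge n_1.
\]
Iterate this until the index lies in $[n_1,n_1/\gamma)$, where $1/p$ takes finitely many finite values. The number of iterations tends to infinity with $n$, so $\limsup_n1/p_n\le N/(N-2)$.
\end{description}

For any $\delta>0$ and all large $n$, the set $C_{\fl{\delta n}}$ contains $\{|\chi|\le\eps\delta^\beta b_n/2\}$. The limit in \eqref{eq:hit} is thus at most $2/N$, and $N$ was arbitrary.

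Finally, $G_n(\lambda)=G_1(\lambda/n)$, so Theorem~\ref{thm:main} gives $G_1(\lambda/n)/G_1(1/n)\to\Phi(1)/\Phi(\lambda)$. Being monotone, $G_1$ is therefore regularly varying at $0$, and $\Phi$ is a multiple of a power. The remaining assertions follow.
\end{proof}

\subsection{Non-homogeneous random walks}

\begin{proof}[Proof of the Corollary]
Rescale space so that $U=1$, and take $\chi(y)=|y|^2$ and $b_n=n$. A squared Bessel process of dimension $V\in(0,2)$ hits $0$ almost surely, so (b) holds by scaling. Its inverse local time at $0$ is stable of index $1-V/2$. It remains to prove convergence in Skorohod space from starting points with $|y_n|^2/n\to z$. For a fixed starting point this is proved in \cite{GMW1}. We follow that proof, with estimates that are uniform in the starting point.

The function $\phi(y)=(1+|y|^2)^{1/2}$ is convex and $1$-Lipschitz, and its Hessian is uniformly positive definite on bounded sets. The moment assumptions give $\inf_y\E_y(|\Delta|^2;|\Delta|\le K)>0$ for large $K$. Hence $\E_y\phi(Y_1)-\phi(y)$ is non-negative everywhere, and is at least some $c_r>0$ when $|y|\le r$. Consequently, for every $y$,
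\begin{equation}\label{eq:null}
c_r\,\E_y\#\{k<m:|Y_k|\le r\}\le\E_y|Y_m-y|\le C\sqrt m.
\end{equation}

The increment $2\langle y,\Delta\rangle+|\Delta|^2$ of $|Y|^2$ has mean $V+o(1)$ and variance $(4+o(1))|y|^2$ as $|y|\to\infty$. Both are bounded on bounded sets. Fix $t$ and $r$, and consider $\X^n$ up to time $t$, stopped when it reaches $[r,\infty)$. By \eqref{eq:null}, its compensator differs from $s\mapsto Vs$ by a quantity tending to $0$ uniformly, in probability. The predictable quadratic variation of its martingale part differs from $4\int_0^\cdot\X^n_s\,ds$ by $o(1)$, uniformly. The jumps of both processes are $O(1/n)$. By the fourth moment bound, the expected largest squared jump of $\X^n$ is at most
\[
n^{-2}\,\E\max_{k\le nt}\big(8rn|Y_{k+1}-Y_k|^2+2|Y_{k+1}-Y_k|^4\big)=O(n^{-1/2}).
\]
These are the hypotheses of the diffusion approximation theorem \cite[Thm.~7.4.1]{EK} for the well-posed equation $d\X_t=V\,dt+2|\X_t|^{1/2}dW_t$. This gives the required convergence, and Theorem~\ref{thm:markov} applies.
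\end{proof}

\section{Proof of the invariance principle and of its complements}\label{sec:proof}

The proof of Theorem~\ref{thm:main} has two ingredients. Lemma~\ref{lem:approx} approximates local time by a Lipschitz functional of $(g_t)$, with an error depending only on the Laplace exponent. Lemma~\ref{lem:oneside} shows that, in a convergent coupling, $g^n_t$ cannot asymptotically exceed $g_t$. Once this one-sided bound is known, convergence of a single expectation yields convergence in $L^1$.

In this section we normalize $L$ so that $\Phi(1)=1$. Then $a_n=G_n(1)$, $\Psi_n=a_n/G_n$ and $\E L_T=\E L^n_T/a_n=1$. Let $\tau^n_k=\xi_1+\dots+\xi_k$ be the $k$-th return time of $\X^n$ to $x$, where the $\xi_i$ are independent with law $\mu_n$. A \emph{gap} is a component of $[0,\infty)\setminus\Z$. Summing over the gaps with the compensation formula, and using that Lebesgue measure on $\Z$ is $\mathsf b\,dL$, we obtain for $\lambda,\kappa>0$
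\begin{align}
\E\int_0^\infty e^{-\lambda g_t-\kappa(t-g_t)}\,dt&=\frac{\Phi(\kappa)}{\kappa\,\Phi(\lambda)},\label{eq:g}\\
\E\int_0^\infty e^{-\lambda t-\kappa(d_t-t)}\,dt&=\frac{\Phi(\kappa)-\Phi(\lambda)}{(\kappa-\lambda)\,\Phi(\lambda)}\qquad(\kappa\ne\lambda).\label{eq:d}
\end{align}
Summing over the intervals $[\tau^n_k,\tau^n_{k+1})$ shows that \eqref{eq:g} also holds with $(g^n,\Psi_n)$ in place of $(g,\Phi)$. In particular,
\begin{equation}\label{eq:ratio}
\E e^{-g_T}=\frac{\Phi(1)}{\Phi(2)},\qquad\E e^{-g^n_T}=\frac{G_n(2)}{G_n(1)}.
\end{equation}
Since $L$ is continuous, the potential measure $\mathcal U(dt)=\E\,dL_t$ has no atoms. By the compensation formula again, a fixed $t>0$ is almost surely not an endpoint of a gap.

\subsection{The error bound}

The next lemma is a smoothed form of the description of local time, due to L\'evy and Kingman \cite{Kin}, by the size of a small neighbourhood of $\Z$.

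\begin{lemma}\label{lem:approx}
For $\lambda>0$ let $A_s=\lambda\int_0^se^{-\lambda(t-g_t)}\,dt$, and define $A^n$ in the same way from $g^n$. Then
\[
\E\sup_{s\le T}|A_s-\Phi(\lambda)L_s|\le2\sqrt{\Phi(\lambda)},\qquad
\E\sup_{s\le T}\Big|A^n_s-\Psi_n(\lambda)\frac{L^n_s}{a_n}\Big|\le2\sqrt{\Psi_n(\lambda)}+1.
\]
\end{lemma}

\begin{proof}
Let $(\Delta_v)$ be the Poisson point process of jumps of $\tau$, continued independently after an infinite jump. Then
\[
M_u=\lambda\mathsf bu+\sum_{v\le u}(1-e^{-\lambda\Delta_v})-u\Phi(\lambda)
\]
is a centred L\'evy process with variance $u\int(1-e^{-\lambda y})^2\mu(dy)\le u\Phi(\lambda)$. For $u\le L_\infty$ we have $A_{\tau_u}=M_u+u\Phi(\lambda)$. Since $\tau_{L_s-}\le s\le\tau_{L_s}$,
\[
M_{L_s-}\le A_s-\Phi(\lambda)L_s\le M_{L_s}.
\]
Now $L_t$ is a stopping time for the point process, so Doob's inequality gives $\E\sup_{u\le L_t}M_u^2\le4\Phi(\lambda)\E L_t$. Integrate against $e^{-t}dt$ and use the Cauchy--Schwarz inequality to get the first bound.

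For the second, let $m=1/G_n(\lambda)=\Psi_n(\lambda)/a_n\le1$. The random walk $M_k=\sum_{i\le k}(1-e^{-\lambda\xi_i}-m)$ is centred, and its steps have variance at most $m$. If $k=L^n_s$ then $\tau^n_{k-1}\le s<\tau^n_k$, whence
\[
M_{k-1}-m\le A^n_s-mL^n_s\le M_k.
\]
As $L^n_t=\min\{k:\tau^n_k>t\}$ is a stopping time, we obtain as before $\E\max_{k\le L^n_T}M_k^2\le4ma_n=4\Psi_n(\lambda)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rate}]
Fix $\lambda\ge1$ and abbreviate $\Phi=\Phi(\lambda)\ge1$ and $\Psi_n=\Psi_n(\lambda)$. By \eqref{eq:g}, $\Phi=\lambda\,\E e^{-(\lambda-1)(T-g_T)}$, and likewise for $\Psi_n$. Hence $|\Psi_n-\Phi|\le\lambda^2\delta_n$, and by concavity $2\sqrt{\Psi_n}\le2\sqrt\Phi+\lambda^2\delta_n$. Also,
\[
\E\sup_{s\le T}|A^n_s-A_s|\le\lambda^2\,\E\int_0^T|g^n_t-g_t|\,dt=\lambda^2\delta_n.
\]
Now write
\[
\Phi\cdot\Big(\frac{L^n}{a_n}-L\Big)=(\Phi-\Psi_n)\frac{L^n}{a_n}+\Big(\Psi_n\frac{L^n}{a_n}-A^n\Big)+(A^n-A)+(A-\Phi L).
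\]
By Lemma~\ref{lem:approx}, the expected supremum over $[0,T]$ of its absolute value is at most $3\lambda^2\delta_n+4\sqrt\Phi+1\le3\lambda^2\delta_n+5\sqrt\Phi$. This proves \eqref{eq:rate}. In the stable case take $\lambda=\delta_n^{-2/(4-\alpha)}$, which is at least $1$ because $\delta_n\le\E T=1$.
\end{proof}

\subsection{The convergence criterion}

\begin{lemma}\label{lem:oneside}
In any convergent coupling, $(g^n_t-g_t)^+\to0$ in probability for every $t>0$.
\end{lemma}

\begin{proof}
If $g^n_t>g_t+\eps$, then some multiple $s$ of $\eps$ lies in $(g_t,g^n_t]$, and $[s,t]$ meets $\Z^n$ but not $\Z$. It therefore suffices to fix $s\in(0,t]$ and show that $\p(\{\sigma_n\le t\}\cap\Gamma)\to0$, where
\[
\sigma_n=\min(\Z^n\cap[s,\infty)),\qquad\Gamma=\{\Z\cap[s,t]=\emptyset\}.
\]
By right-continuity at $0$, we can choose $\eps_j\downarrow0$ so fast that the continuous processes
\[
m_J(u)=\sum_{j=1}^J\frac1{\eps_j}\int_u^{u+\eps_j}\rho(\X_v,x)\,dv
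\]
satisfy $\E m_J(0)\le1$ for every $J$. Define $m^n_J$ in the same way from $\X^n$. As the coupling is convergent, $\E\sup_{u\le t}|m^n_J(u)-m_J(u)|\to0$ for each $J$. Regeneration of $\X^n$ at $\sigma_n$ gives $\E(m^n_J(\sigma_n);\sigma_n\le t)\le\E m^n_J(0)$. Therefore
\[
\limsup_n\E(m_J(\sigma_n);\sigma_n\le t)\le1.
\]
By Markov's inequality, for every $K>0$,
\[
\limsup_n\p(\{\sigma_n\le t\}\cap\Gamma)\le\frac1K+\p\Big(\Gamma\cap\Big\{\min_{[s,t]}m_J\le K\Big\}\Big).
\]
On $\Gamma$, for each $u\in[s,t]$, the terms of the sum defining $m_J(u)$ tend to $\rho(\X_u,x)>0$. The compact sets $\{u\in[s,t]:m_J(u)\le K\}$ thus decrease to the empty set, and so they are eventually empty. Let $J\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any convergent coupling. By Lemma~\ref{lem:oneside} and bounded convergence, $\E(e^{-g_T}-e^{-g^n_T})^+\to0$. Together with \eqref{eq:ratio}, this gives
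\begin{equation}\label{eq:key}
\E\big|e^{-g^n_T}-e^{-g_T}\big|=\frac{G_n(2)}{G_n(1)}-\frac{\Phi(1)}{\Phi(2)}+o(1),
\end{equation}
which proves \eqref{eq:liminf}.

\begin{description}
\item[(i) implies (v)]
By \eqref{eq:key}, $g^n_T\to g_T$ in probability. Both variables are bounded by $T$, so $\delta_n\to0$. Any subsequence thus has a further one along which, almost surely, $g^n_s\to g_s$ for almost every $s$. By monotonicity this extends to every continuity point of $g$. Almost surely, a fixed $t>0$ is not an endpoint of a gap, so it is such a point. If $s>d_t$ is a continuity point, then $g_s>t$, so eventually $g^n_s>t$ and $d^n_t\le s$. If $t<s<d_t$, then $g_s=g_t<t$, so eventually $g^n_s<t$ and $d^n_t>s$. Since $d^n_t\ge t$, we conclude that $d^n_t\to d_t$ in $[0,\infty]$.

\item[(v) implies (iv)]
The event $\{\Z\cap(s,t)\ne\emptyset\}$ equals $\{d_s<t\}$, and likewise for $\Z^n$. Apply the portmanteau theorem.

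\item[(iv) implies (i)]
For $0<s<t$ we have $\p(g^n_t>s)\ge\p(\Z^n\cap(s,t)\ne\emptyset)$ and $\p(g_t>s)=\p(\Z\cap(s,t)\neq\emptyset)$. Apply Fatou's lemma to
\[
1-\E e^{-g^n_T}=\iint_{0<s<t}e^{-s-t}\,\p(g^n_t>s)\,ds\,dt
\]
to get $\limsup_n\E e^{-g^n_T}\le\E e^{-g_T}$. Now use \eqref{eq:ratio} and \eqref{eq:liminf}.

\item[(i) implies (vi)]
We have seen that $\delta_n\to0$. As $\Phi$ is unbounded, the right-hand side of \eqref{eq:rate} tends to $0$. This gives (vi) for $p=1$. For any integer $p\geq1$,
\[
\E\Big(\sum_{k\ge0}e^{-\tau^n_k}\Big)^p\le p!\sum_{k_1\le\dots\le k_p}\E e^{-\tau^n_{k_1}-\dots-\tau^n_{k_p}}=p!\,G_n(1)\cdots G_n(p)\le p!\,a_n^p.
\]
Hence the $p$-th moment of $L^n_t/a_n$ is at most $p!\,e^{pt}$, and the same holds for $L_t$ by Fatou's lemma. Uniform integrability gives (vi) for every $p$.

\item[(vi) implies (ii) and (iii)]
This is clear, with $c_n=a_n$.

\item[Each of (ii) and (iii) implies (i)]
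It suffices to show that
\begin{equation}\label{eq:green}
G_n(\lambda)/c_n\to1/\Phi(\lambda)\qquad\text{for all }\lambda>0.
\end{equation}
Under (ii), this follows from $G_n(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\,\E L^n_t\,dt$ by dominated convergence. Indeed, renewal functions are subadditive, so $\E L^n_t\le(t+1)\E L^n_1$.

Under (iii) we have $c_n\to\infty$, because $L^n_t\ge1$ while $L_t\to0$ as $t\to0$. Choose $u>0$ that is not an atom of the law of $L_T$. For almost every $t$,
\[
\p(\tau^n_{\fl{c_nu}}\le t)=\p(L^n_t>c_nu)\to\p(L_t>u)=\p(\tau_u<t).
\]
Integrating against $\lambda e^{-\lambda t}dt$ gives $(1-1/G_n(\lambda))^{\fl{c_nu}}\to e^{-u\Phi(\lambda)}$, and \eqref{eq:green} follows.
\end{description}

The conditions are therefore equivalent. From \eqref{eq:green} we get $c_n\sim a_n$ and $\Psi_n\to\Phi$. After division by $\lambda$, the latter reads
\[
\int_0^\infty e^{-\lambda y}a_n\mu_n((y,\infty])\,dy\to\mathsf b+\int_0^\infty e^{-\lambda y}\mu((y,\infty])\,dy.
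\]
By the continuity theorem for Laplace transforms, the integrals of $a_n\mu_n((y,\infty])$ over compact subintervals of $(0,\infty)$ converge to those of $\mu((y,\infty])$. These functions are monotone in $y$, so they converge at every continuity point of the limit.
\end{proof}

\subsection{The possible limits}

We use the standard facts that finite pointwise limits of Bernstein functions, or of completely monotone functions, are of the same kind.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
Each $\Psi_n$ is a Bernstein function with $\Psi_n(1)=1$. By concavity it lies between $\min(1,\lambda)$ and $\max(1,\lambda)$. This gives the subsequential limits. Suppose from now on that $\Psi_n\to\Psi$.

For a functional $f$ of the path with values in $[0,1]$, let
\[
Q_f(\lambda)=\E\int_0^\infty e^{-\lambda t}f(\X_{t+\cdot})\,dt,
\]
and define $Q^n_f$ similarly from $\X^n$. Regeneration at the times $\tau^n_k$ gives
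\[
Q^n_f(\lambda)=G_n(\lambda)\,\E\int_0^{\xi_1}e^{-\lambda t}f(\X^n_{t+\cdot})\,dt,
\]
so $\Psi_nQ^n_f$ is completely monotone. If $f$ is a continuous function of finitely many coordinates, then $\E f(\X^n_{t+\cdot})\to\E f(\X_{t+\cdot})$ for almost every $t$. Hence $\Psi Q_f$ is completely monotone for such $f$. Any universally measurable $f$ with values in $[0,1]$ is a limit of such functionals almost everywhere under the law of $\X_{T+\cdot}$. By bounded convergence, $\Psi Q_f$ is completely monotone for all of these as well.

Take $f=e^{-\kappa d_0}$. By \eqref{eq:d}, $\kappa Q_f(\lambda)/\Phi(\kappa)\to1/\Phi(\lambda)$ as $\kappa\to\infty$. Therefore $\Psi/\Phi$ is completely monotone.

If $\Psi$ is unbounded then $a_n\to\infty$, because $a_n\ge\Psi_n(\lambda)$ for every $\lambda$. Thus
\[
\E\exp(-\lambda\tau^n_{\fl{a_nu}})=(1-\Psi_n(\lambda)/a_n)^{\fl{a_nu}}\to e^{-u\Psi(\lambda)}.
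\]
By independence of increments, the finite-dimensional distributions of $\tau^n_{\fl{a_n\cdot}}$ converge on $[0,\infty]$ to those of a subordinator with exponent $\Psi$. Realize this convergence almost surely at all rational times. The limit is strictly increasing until it is killed, so $L^n/a_n$ converges pointwise to its continuous inverse. By monotonicity, the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
We use Rost's embedding theorem \cite{Ros}. For the transient Markov process $\tau$ it states the following. If $\eta$ is a sub-probability measure on $[0,\infty)$ with $\eta*\mathcal U\le\mathcal U$, then there is a stopping time $\theta$ of $\tau$, randomized by an independent uniform variable, such that $\p(\tau_\theta\in\cdot\,,\tau_\theta<\infty)=\eta$.

Fix $q>0$ and let $\eta$ have Laplace transform $q/(q+\Psi)$. This is the law of a subordinator with exponent $\Psi$ at an independent exponential time of rate $q$. The Laplace transforms of $\mathcal U$ and $\eta*\mathcal U$ differ by
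\[
\frac1\Phi\Big(1-\frac q{q+\Psi}\Big)=\frac\Psi\Phi\cdot\frac1{q+\Psi},
\]
a product of completely monotone functions. Hence $\eta*\mathcal U\le\mathcal U$, and Rost's theorem provides $\theta$. The time $R=\tau_\theta$ is a randomized stopping time of $\X$ at which, if it is finite, $\X$ equals $x$. Note that $\p(R>0)>0$.

Repeat the construction after $R$ with fresh randomization, and discard the empty cycles. This cuts $\X$ into independent and identically distributed cycles that start at $x$, up to the first infinite one. Their length $\xi$ satisfies
\[
1-\E e^{-\lambda\xi}=\frac{\Psi(\lambda)}{(q+\Psi(\lambda))\,\p(R>0)}.
\]

Choose $x_n\ne x$ with $x_n\to x$. Sample each cycle at the times $k/n<\xi$, measured from its start, and replace every sampled value $x$ with $k\ge1$ by $x_n$. Concatenating the samples gives a process $\X^{n,q}$ that is regenerative at $x$, with return time $\lceil n\xi\rceil/n$. Up to an error $\rho(x_n,x)$, this process is $\X$ sampled along a partition of mesh at most $1/n$, with the time axis shifted by at most $1/n$ per cycle. Only finitely many cycles meet a bounded interval, so $\X^{n,q}\to\X$ almost surely in Skorohod space as $n\to\infty$. The corresponding functions $\Psi_n$ converge to $(q+1)\Psi/(q+\Psi)$, which tends to $\Psi$ as $q\to\infty$. It remains to take $\X^n=\X^{n,q_n}$ with $q_n\to\infty$ slowly enough.
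\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
Let $\Phi(\lambda)=\lambda^\alpha$. For small $r>0$ we construct two copies $\Z,\Z'$ of the zero set such that, with the obvious notation and some $c>0$ depending only on $\alpha$,
\begin{equation}\label{eq:two}
\E|g'_T-g_T|\le r^{2-\alpha/2},\qquad\E\sup_{s\le T}|L'_s-L_s|\ge c\,r^{\alpha/2}.
\end{equation}
This suffices. Indeed, realize $\X$ with zero set $\Z$, a copy $\X'$ with zero set $\Z'$, and a convergent coupling of $(\X^n)$ with $\X'$. By Theorem~\ref{thm:main}, for large $n$ we have $\delta_n\le2r^{2-\alpha/2}$, while the left-hand side of \eqref{eq:rate} is at least $cr^{\alpha/2}/2\geq(c/4)\delta_n^{\alpha/(4-\alpha)}$. Now let $r=r_n\to0$ slowly enough.

Cut $\Z$ at the times $R_0=0$ and $R_i=d_{R_{i-1}+r}$. The pieces, shifted to start at $0$, are independent and identically distributed. The first piece has last gap $(g_r,d_r)$ and carries local time $L_r$. By the compensation formula, $(L_r,g_r,d_r)$ has density $p_u(s)m(t-s)$ on $\{u>0,\ 0<s<r<t\}$, where $p_u$ and $m$ are the densities of $\tau_u$ and $\mu$. So the law of $L_r$ given the last gap has no atoms.

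Take two copies of the first piece that have the same last gap and are conditionally independent given it. Call $W^+$ the one with more local time and $W^-$ the other. Let $R$ be their common length and $\Lambda>0$ the difference of their local times. By scaling, the law of $(R/r,\Lambda/r^\alpha)$ does not depend on $r$. By symmetry, choosing one of $W^\pm$ with a fair coin gives the law of the first piece. We may thus build $\Z$ by concatenating $W_1^{s_1},W_2^{s_2},\dots$, where the pairs $(W^+_i,W^-_i)$ are independent copies of $(W^+,W^-)$ and the $s_i$ are independent fair signs.

Let $N=\fl{r^{-\alpha}}$ and $S=s_1+\dots+s_N$. Among the indices $i\le N$ that carry the majority sign, choose a set $J$ of size $|S|$ uniformly at random, and reverse the signs in $J$. The new vector of $N$ signs is exchangeable and has sum $-S$, so it is again uniformly distributed. The set $\Z'$ built from the new signs therefore has the law of $\Z$.

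The two sets have the same cutting times. The functions $g$ and $g'$ differ only on the intervals $[R_{i-1},R_{i-1}+r]$ with $i\in J$, and there by at most $r$. Hence $\E|g'_T-g_T|\le r^2\E|S|\le r^{2-\alpha/2}$. On the other hand, all the reversals change local time in the same direction, and $J$ is independent of the pairs. Therefore
\[
\E\sup_{s\le T}|L'_s-L_s|\ge\E\Big(e^{-R_N}\sum_{i\in J}\Lambda_i\Big)=\E|S|\cdot\E(\Lambda e^{-R})\cdot(\E e^{-R})^{N-1}.
\]
As $r\to0$, the first factor is of order $r^{-\alpha/2}$ and the second is of order $r^\alpha$. The third is bounded away from $0$, because
\[
\E e^{-R}=\E\int_r^\infty e^{-t}\,dL_t\ge1-\E L_r=1-r^\alpha\,\E L_1.
\]
This proves \eqref{eq:two}.
\end{proof}

\section{Convergence of local times for sequences of random walks and of branching processes with immigration}\label{sec:arrays}

\subsection{Random walks approximating a L\'evy process}

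We use the following identities from \cite[Ch.~II]{Ber96}:
\[
\E e^{-\lambda H_y}=\frac{u^\lambda(y)}{u^\lambda(0)},\qquad u^\lambda(0)=\frac1{2\pi}\int_{\mathbb R}\operatorname{Re}\frac1{\lambda+\psi(\theta)}\,d\theta.
\]

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
The hypothesis implies that $X^n\to X$ weakly in Skorohod space \cite[Thm.~16.14]{Kal} and that $n(1-\varphi_n)\to\psi$ locally uniformly. Also $h_n\to0$, since $X^n_T\to X_T$ in law and $X_T$ has a density. Put $r_n(\lambda)=G_n(\lambda)/(nh_n)$. We show that each of (a), (b) and (c) is equivalent to
\begin{equation}\label{eq:star}
r_n(1)\to u^1(0).
\end{equation}

By Fourier inversion,
\[
r_n(1)=\frac1{2\pi}\int_{|\theta|\le\pi/h_n}\operatorname{Re}\frac1{n(1-e^{-1/n}\varphi_n(\theta))}\,d\theta.
\]
The integrand is positive and converges locally uniformly to $\operatorname{Re}(1/(1+\psi))$. Hence (c) is equivalent to \eqref{eq:star}. Next, \eqref{eq:star} says that $a_n\sim nh_n$, so it follows from (b) by Theorem~\ref{thm:main}.

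Fix $\lambda>0$. Let $k(y)=\E e^{-\lambda H_y}$ and $k_n(y)=\E e^{-\lambda H^n_y}$, the latter extended from $h_n\mathbb Z$ to $\mathbb R$ as a step function. By the strong Markov property, the measure $n^{-1}\sum_je^{-\lambda j/n}\p(X^n_{j/n}\in\cdot)$ has mass $h_nr_n(\lambda)k_n(y)$ at $y\in h_n\mathbb Z$. It converges weakly to $u^\lambda(y)\,dy$. Thus, for every bounded interval $I$,
\begin{equation}\label{eq:weak}
r_n(\lambda)\int_Ik_n(y)\,dy\to u^\lambda(0)\int_Ik(y)\,dy.
\end{equation}
Under (a), $k_n\to k$ pointwise and boundedly, so \eqref{eq:weak} gives \eqref{eq:star}.

Conversely, suppose that $r_n(\lambda)\to u^\lambda(0)$ for a given $\lambda$. We claim that $k_n\to k$ locally uniformly. Put $w_n=1-k_n$ and $w=1-k$. By \eqref{eq:weak}, $\int_Iw_n\to\int_Iw$ for every bounded interval $I$. On the lattice, the strong Markov property gives $k_n(y+z)\ge k_n(y)k_n(z)$, so $w_n$ is subadditive. Averaging $w_n(y)\le w_n(z)+w_n(y-z)$ over lattice points $|z|\le\eps$, we find
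\[
\limsup_n\max_{y\in h_n\mathbb Z,\,|y|\le\eps}w_n(y)\le\frac1\eps\int_{-2\eps}^{2\eps}w(z)\,dz.
\]
The right-hand side tends to $0$ with $\eps$, as $w$ is continuous and $w(0)=0$. Moreover, $|w_n(y)-w_n(z)|\le\max\{w_n(y-z),w_n(z-y)\}$ on the lattice. So the functions $w_n$ are asymptotically equicontinuous, and the convergence of their integrals proves the claim.

Now assume \eqref{eq:star}. The claim for $\lambda=1$ and the bound $\p(H^n_y>\delta)\le w_n(y)/(1-e^{-\delta})$ give \eqref{eq:hit}. By Proposition~\ref{prop:hit} and Theorem~\ref{thm:main}, (b) holds and $r_n(\lambda)\to u^\lambda(0)$ for every $\lambda>0$. The claim then applies to every $\lambda$, which gives (a).
\end{proof}

\subsection{Galton--Watson processes with immigration}

\begin{proof}[Proof of Theorem~\ref{thm:gwi}]
The ratio in \eqref{eq:gwi} is $\E L^n_\eps/\E L^n_1$. Under (ii) it converges to $\E L_\eps/\E L_1$, so \eqref{eq:gwi} is necessary.

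Conversely, assume \eqref{eq:gwi}. Then $i_n(0)>0$ for large $n$, so that $u_n$ is positive. The map
\[
\Theta_n(q)=q-B_n(q)/n=b_n(1-f_n(1-q/b_n))
\]
is non-decreasing from $[0,b_n]$ into itself. The sequence $v^n_k=\Theta_n^{\circ k}(b_n)=b_n(1-f_n^{\circ k}(0))$ is non-increasing in $k$, and
\begin{equation}\label{eq:un}
u_n(k)=\exp\Big(-\frac1n\sum_{j<k}F_n(v^n_j)\Big).
\end{equation}

\begin{description}
\item[Boundedness of $v^n_{\fl{ns}}$]
Fix $s\in(0,1)$ and suppose that $v^n_{\fl{ns}}\to\infty$ along a subsequence. Since $F_n$ is non-decreasing and $F$ is unbounded, $F_n(v^n_{\fl{ns}})\to\infty$ along it. For any $\eps\le s$, the monotonicity of $u_n$ and \eqref{eq:un} then give
\[
\frac{\E L^n_1-\E L^n_\eps}{\E L^n_\eps}\le\frac{2\,u_n(\fl{\eps n})}{\eps\,u_n(\fl{\eps n/2})}\to0.
\]
This contradicts \eqref{eq:gwi}.

\item[Convergence of $v^n_{\fl{nt}}$]
Let $v_t(q)$ solve $v'=-B(v)$ with $v_0=q$, so that $v_t(q)\uparrow v_t$ as $q\to\infty$. For large $q$, this solution stays in a compact subset of $(0,\infty)$ on bounded time intervals, and $B$ is locally Lipschitz on $(0,\infty)$. The iterates of $\Theta_n$ form an Euler scheme for the equation, so Gronwall's lemma gives $\Theta_n^{\circ\fl{nt}}(q)\to v_t(q)$. By monotonicity of $\Theta_n$, we get $\liminf_nv^n_{\fl{nt}}\ge v_t$. For $0<s<\min(t,1)$, choose a large $q$ that bounds all the $v^n_{\fl{ns}}$. Then
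\[
v^n_{\fl{nt}}\le\Theta_n^{\circ\fl{n(t-s)}}(q)\to v_{t-s}(q)\le v_{t-s}.
\]
Letting $s\to0$ shows that $v^n_{\fl{nt}}\to v_t$ for every $t>0$.

\item[Convergence of expectations]
By \eqref{eq:un}, $u_n(\fl{nt})/u_n(n)\to u(t)$, boundedly on compact subsets of $(0,\infty)$. With $c_n=nu_n(n)$, it follows that
\[
\frac{\E L^n_t-\E L^n_\eps}{c_n}\to\int_\eps^tu(s)\,ds\qquad(0<\eps<t).
\]
Let $\eta(\eps)$ denote the upper limit in \eqref{eq:gwi}. Taking $t=1$ shows that, for small $\eps$,
\[
\limsup_n\frac{\E L^n_\eps}{c_n}\le\frac{\eta(\eps)}{1-\eta(\eps)}\,\E L_1.
\]
Letting $\eps\to0$, we obtain $\E L^n_t/c_n\to\E L_t$.
\end{description}
Thus (ii) holds, and $a_n\sim c_n$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

Once the processes converge, Theorem~\ref{thm:main} shows that the joint convergence of their local times depends only on the laws of the return times. This is why none of our applications needed a local limit theorem, a bridge or a time reversal. It also shows that the hypothesis on excursion endpoints in \cite{MUB} is necessary, and that it holds in every convergent coupling as soon as it holds in one.

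Two questions are not settled here. First, (vi) holds in every convergent coupling, so the local times at any finite set of states to which Theorem~\ref{thm:main} applies converge jointly. Convergence of the whole local time field would also require tightness in the space variable. Second, Theorem~\ref{thm:rate} measures the error in terms of $\delta_n$ and is optimal over arbitrary couplings. It would be useful to have a rate in terms of the distance between the processes and the error in (i). This would require a quantitative form of Lemma~\ref{lem:oneside}.

\section*{Appendix}

\begin{lemma}\label{lem:coupling}
If $\X^n\xrightarrow{fd}\X$, then there exists a convergent coupling.
\end{lemma}

\begin{proof}
The restrictions of the processes to $D_0$ converge in law in the Polish space $E^{D_0}$. By Skorohod's representation theorem, we may assume that they converge almost surely. A c\`adl\`ag path is a measurable function of its restriction to $D_0$, so this defines a coupling of the processes. For $t\in D$ and $q\in D_0$,
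\[
\E\rho(\X^n_t,\X_t)\le\E\rho(\X^n_t,\X^n_q)+\E\rho(\X^n_q,\X_q)+\E\rho(\X_q,\X_t)\longrightarrow2\,\E\rho(\X_q,\X_t).
\]
Letting $q\downarrow t$ shows that $\E\rho(\X^n_t,\X_t)\to0$ for every $t\in D$. Now integrate against $e^{-t}dt$.
\end{proof}

\end{document}
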